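\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\Pc}{\mathrm{P}^{\circ}}
\newcommand{\Ec}{\mathrm{E}^{\circ}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vel}{\overline{\mathrm{v}}}
\newcommand{\nul}{\mathbf{0}}

\title{A short proof of the Einstein relation for random walk\\
in a one-dimensional percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study biased random walk on the infinite cluster of bond percolation on the
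ladder graph, conditioned to contain a bi-infinite path. Gantert, Meiners and
M\"uller proved the Einstein relation for this walk: the speed $\vel(\lambda)$ at
bias $\lambda$ satisfies $\vel'(0)=\sigma^2$, where $\sigma^2$ is the variance in
the quenched invariance principle for the unbiased walk. We give a short proof of
both the invariance principle and the Einstein relation. Speed and variance are
read off from one Poisson equation, which is solved on the finite pieces between
cut points of the cluster. The proof also gives a formula for $\sigma^2$ and the
estimate $\vel(\lambda)=\sigma^2\lambda+O(\lambda^2)$.
\end{abstract}

\section{Introduction}

Axelson-Fisk and H\"aggstr\"om \cite{AHa,AHb} constructed a percolation cluster on
the ladder graph and studied a random walk on it with a bias $\lambda>0$ to the
right. The cluster has dead ends of every length, and these trap the walk. As a
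result, the speed $\vel(\lambda)$ is positive for small $\lambda$ and vanishes for
large $\lambda$. The regularity of $\vel$ on $(0,\infty)$ was investigated by
Gantert, Meiners and M\"uller \cite{GMM18}.

The Einstein relation concerns the point $\lambda=0$. It states that $\vel'(0)$ is
the diffusivity $\sigma^2$ of the unbiased walk. For the present model it was
proved in \cite{GMM19}, following the strategy of Lebowitz and Rost \cite{LR} and
of Gantert, Mathieu and Piatnitski \cite{GMP}. That proof combines the environment
seen from the walker, moment bounds on a corrector, a joint invariance principle,
a Girsanov transform, and regeneration times that depend on $\lambda$. It also
needs estimates, uniform in $\lambda$, for the time spent in traps.

More direct methods are available for nearest-neighbor walks among random
conductances on $\Z$. Depauw and Derrien \cite{DD} found the limiting variance by
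solving the Poisson equation $(P-I)h=1$, where $P$ is the transition operator.
Poisson equations were then used by Lam \cite{Lam} for the quenched central limit
theorem and by Lam and Depauw \cite{LD} for the Einstein relation. Faggionato and
Salvi \cite{FS} gave a shorter proof of the latter, under weaker assumptions.
Gantert and Klenke \cite{GK} treated random spanning trees of the ladder, where a
decomposition into independent pieces leads to a closed formula for the speed and
to the Einstein relation.

We show that the idea of \cite{DD,LD} works on the percolation cluster, although
the cluster has loops and dead ends and the solution is no longer explicit. If
$(P-I)h=1$, then $h(Y_n)-n$ is a martingale, where $Y_n$ is the position of the
walk. We construct $h$ so that, as a function of the horizontal coordinate $x$,
\[
h\sim x/\vel(\lambda)\quad\text{for small }\lambda>0,
\qquad\qquad
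h\sim x^2/\sigma^2\quad\text{for }\lambda=0 .
\]
The cluster is a chain of i.i.d.\ finite networks. To leading order, each of them
affects $h$ only through its length, its number of vertices and its effective
resistance. Traps therefore need not be separated from the rest of the cluster,
and none of the tools of \cite{GMM19} listed above is needed. The only facts about
the model that we quote are the existence of the percolation measure and of the
speed.

\section{Preliminaries and main results}\label{sec:main}

\paragraph{Percolation on the ladder graph.}
The ladder has vertex set $V=\Z\times\{0,1\}$, and its edges join vertices at
Euclidean distance one. Write $\x(v)$ for the first coordinate of $v\in V$ and
$\nul=(0,0)$, and call $\{i\}\times\{0,1\}$ \emph{column $i$}. A configuration
$\omega$ declares each edge open or closed. Fix $p\in(0,1)$ and let $\mu_p$ be the
law under which the edges are open independently with probability $p$. For
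$\ell,m\in\N$, let $\Omega_{\ell,m}$ be the event that an open path joins column
$-\ell$ to column $m$, and put $\Prm_{p,\ell,m}=\mu_p(\,\cdot\mid\Omega_{\ell,m})$.

\begin{theorem}[{\cite[Theorem 2.1]{AHa}}]\label{thm:measure}
As $\ell,m\to\infty$, the measures $\Prm_{p,\ell,m}$ have a weak limit
$\Prm_p^*$. Under $\Prm_p^*$, there is almost surely an open path from $-\infty$
to $+\infty$.
\end{theorem}

Let $\Cl$ be the open cluster of this path, and let
$\Prm_p=\Prm_p^*(\,\cdot\mid\nul\in\Cl)$.

\paragraph{Random walk on the infinite percolation cluster.}
Let $\lambda\ge0$ and $Z_\lambda=e^{\lambda}+1+e^{-\lambda}$. A walker at $v$
chooses one of the three ladder neighbors $w$ of $v$ with probability
$e^{\lambda(\x(w)-\x(v))}/Z_\lambda$. It moves to $w$ if the edge between $v$ and
$w$ is open, and stays at $v$ otherwise. We denote this Markov chain by
$(Y_n)_{n\ge0}$, its natural filtration by $(\F_n)_{n\ge0}$, and its law and
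expectation when $Y_0=v$ by $P^v_{\omega,\lambda}$ and $E^v_{\omega,\lambda}$. The
superscript is omitted when $v=\nul$. Put $X_n=\x(Y_n)$.

\paragraph{The speed of the random walk.}
The speed is defined by the following law of large numbers.

\begin{proposition}[{\cite[Theorem 3.2]{AHb}}]\label{prop:lln}
For each $\lambda>0$ there is a constant $\vel(\lambda)$ such that, for
$\Prm_p$-almost all $\omega$, we have $X_n/n\to\vel(\lambda)$
$P_{\omega,\lambda}$-almost surely.
\end{proposition}

The next theorem shows that this also holds for $\lambda=0$, with $\vel(0)=0$.

\paragraph{Functional central limit theorem for the unbiased walk.}
Let $B$ be a standard Brownian motion, and let $\Rightarrow$ denote convergence in
distribution in the Skorokhod space $D[0,1]$.

\begin{theorem}\label{thm:fclt}
Let $\sigma\in(0,\infty)$ be the constant defined in \eqref{eq:sigma} below. For
$\Prm_p$-almost all $\omega$,
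\[
\big(n^{-1/2}X_{\lfloor nt\rfloor}\big)_{0\le t\le1}\Rightarrow\sigma B
\quad\text{under }P_{\omega,0},
\]
and $X_n/n\to0$ $P_{\omega,0}$-almost surely.
\end{theorem}

\paragraph{Einstein relation.}
The main theorem of \cite{GMM19}, here with an error term, reads as follows.

\begin{theorem}\label{thm:einstein}
With $\sigma$ as in Theorem \ref{thm:fclt}, we have
$\vel(\lambda)=\sigma^2\lambda+O(\lambda^2)$ as $\lambda\downarrow0$. In
particular, $\vel$ is differentiable at $0$, and
\[
\vel'(0)=\lim_{\lambda\downarrow0}\frac{\vel(\lambda)}{\lambda}=\sigma^2 .
\]
\end{theorem}

If negative biases are allowed, the derivative is two-sided. Indeed, the
reflection $(i,y)\mapsto(-i,y)$ exchanges $\Prm_{p,\ell,m}$ and $\Prm_{p,m,\ell}$,
so it preserves $\Prm_p$, and hence $\vel(-\lambda)=-\vel(\lambda)$.

The proofs take three steps.
\begin{enumerate}
\item In Section \ref{sec:background}, we cut the cluster into i.i.d.\ finite
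pieces.
\item In Section \ref{sec:poisson}, we solve the Poisson equation piece by piece
and find the growth of the solution. The walk plays no part in this step.
\item In Sections \ref{sec:fclt} and \ref{sec:einstein}, we evaluate the solution
along the walk and obtain Theorems \ref{thm:fclt} and \ref{thm:einstein}.
\end{enumerate}

\section{Background on the percolation model}\label{sec:background}

The decomposition described in this section is known, see \cite{AHb} and
\cite[Section 3]{GMM18}. We derive what we need directly from Theorem
\ref{thm:measure}.

\paragraph{Pre-regeneration points.}
Let $I_i$ be the event that the three edges at $(i,1)$ are closed. On $I_i$, the
vertex $(i,0)$ is called a \emph{pre-regeneration point}, and every open path that
crosses column $i$ passes through it. Write $\theta^i\omega$ for the configuration
$\omega$ moved $i$ columns to the left.

\begin{lemma}\label{lem:gaps}
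The measure $\Prm_p^*$ is invariant under the shifts $\theta^i$. With
$\kappa=p^4(1-p)^3$,
\[
\Prm_p^*(I_3\cup I_6\cup\dots\cup I_{3n})\ge1-(1-\kappa)^n,\qquad n\in\N.
\]
\end{lemma}

\begin{proof}
The shift $\theta^1$ maps $\Prm_{p,\ell,m}$ to $\Prm_{p,\ell+1,m-1}$, so it
preserves the limit $\Prm_p^*$.

For $1\le j\le n$, let $W_j$ be the set of the seven edges with both endpoints in
columns $3j-1$, $3j$, $3j+1$. Call $W_j$ \emph{good} if its three edges at
$(3j,1)$ are closed and its other four edges are open. These four edges connect
all the vertices of columns $3j\pm1$. Hence, if $m>3n+1$, changing the edges of
$W_j$ so as to make it good never destroys the event $\Omega_{\ell,m}$. Under
$\Prm_{p,\ell,m}$, the conditional probability that $W_j$ is good, given all other
edges, is therefore at least $\kappa$. The sets $W_j$ are disjoint, so the
probability that none of them is good is at most $(1-\kappa)^n$. Now let
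$\ell,m\to\infty$.
\end{proof}

\paragraph{Cyclic decomposition.}
By Lemma \ref{lem:gaps}, $\Prm_p^*(I_0)\ge\kappa$, and almost surely there are
infinitely many pre-regeneration points on each side of the origin. List them from
left to right as $(R_k)_{k\in\Z}$, with $\x(R_{-1})<0\le\x(R_0)$. They all lie in
$\Cl$, which is thus the only infinite cluster.

The $k$th \emph{cycle} $G_k$ is the subgraph of $\Cl$ induced by the vertices $v$
with $\x(R_{k-1})\le\x(v)\le\x(R_k)$. It is finite and connected, it meets
$G_{k+1}$ only in $R_k$, and each edge of $\Cl$ lies in exactly one cycle. Let
$V_k$ be the set of vertices of $G_k$ other than $R_k$, and put
\[
L_k=\x(R_k)-\x(R_{k-1}),\qquad N_k=|V_k|\le2L_k .
\]
Any two vertices of $G_k$ are joined in $G_k$ by a path of at most $N_k$ edges.
Finally, let $\Pc=\Prm_p^*(\,\cdot\mid I_0)$, with expectation $\Ec$. Under $\Pc$
we have $R_0=\nul$.

\begin{lemma}\label{lem:iid}
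\begin{enumerate}
\item[\textup{(a)}] Under $\Pc$, the translated cycles $G_k-R_{k-1}$, $k\in\Z$,
are i.i.d., and $\Ec[e^{\vartheta L_1}]<\infty$ for some $\vartheta>0$.
\item[\textup{(b)}] A shift-invariant property that holds $\Pc$-almost surely also
holds $\Prm_p$-almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:gaps} gives $\Pc(L_1>3n)\le\kappa^{-1}(1-\kappa)^n$, which
proves the moment bound. By shift invariance,
$\Pc(L_1=j,\ \theta^j\omega\in A)=\Pc(L_0=j,\ \omega\in A)$ for every event $A$ and
every $j\in\N$. Summing over $j$ shows that the sequence of translated cycles is
stationary.

On $I_0$, the event $\Omega_{\ell,m}$ is the intersection of two events: $\nul$ is
joined to column $-\ell$ in the left half of the ladder, and $\nul$ is joined to
column $m$ in the right half. So the two halves are independent under
$\Prm_{p,\ell,m}(\,\cdot\mid I_0)$. Passing to the limit on cylinder events, we
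see that they are independent under $\Pc$. Thus $(G_k)_{k\le0}$ is independent of
$(G_k)_{k\ge1}$, and a stationary sequence with this property is i.i.d.

(b) If $\Pc(A)=0$, then
$\Prm_p^*(\theta^{\x(R_0)}\omega\in A)\le\sum_i\Prm_p^*(I_i\cap\{\theta^i\omega\in A\})=0$.
Since $\Prm_p\ll\Prm_p^*$, the claim follows.
\end{proof}

Let $r_k(0)$ be the effective resistance of $G_k$ between $R_{k-1}$ and $R_k$ when
all edges have conductance one. Then $0<r_k(0)\le N_k$, so we may define
\begin{equation}\label{eq:sigma}
\bar L=\Ec[L_1],\qquad \bar N=\Ec[N_1],\qquad \bar r=\Ec[r_1(0)],\qquad
\sigma^2=\frac{2\bar L^2}{3\bar N\bar r}\in(0,\infty).
\end{equation}
By the strong law of large numbers, $\Pc$-almost surely as $|k|\to\infty$,
\begin{equation}\label{eq:slln}
N_k/k\to0\qquad\text{and}\qquad \x(v)/k\to\bar L\ \text{ uniformly in }v\in G_k .
\end{equation}

\section{Harmonic functions and the Poisson equation}\label{sec:poisson}

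\paragraph{The cluster as a network.}
Give each open edge $\langle v,w\rangle$ the conductance
$c(v,w)=e^{\lambda(\x(v)+\x(w))}$, and each vertex the weight
$\pi(v)=Z_\lambda e^{2\lambda\x(v)}$. For $u:\Cl\to\R$, put
\[
\A_\lambda u(v)=E^v_{\omega,\lambda}[u(Y_1)]-u(v),\qquad
\Delta u(v)=\sum_{w:\,\langle v,w\rangle\text{ open}}c(v,w)\big(u(w)-u(v)\big).
\]
Then $\Delta u=\pi\,\A_\lambda u$. In particular, the Poisson equation
$\A_\lambda h=1$ is the same as $\Delta h=\pi$.

Define $\Delta_k$ like $\Delta$, using only the edges of $G_k$. This is a
symmetric matrix whose kernel consists of the constants. Hence $\Delta_ku=f$ has a
solution on $G_k$ whenever $f$ sums to zero. Let $\phi_k$ be the solution of
\[
\Delta_k\phi_k=\delta_{R_k}-\delta_{R_{k-1}},\qquad \phi_k(R_k)=0 .
\]
It is the voltage of a unit current from $R_{k-1}$ to $R_k$. So
$r_k=r_k(\lambda):=\phi_k(R_{k-1})$ is the effective resistance of $G_k$, and
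$0\le\phi_k\le r_k$ by the maximum principle; see \cite[Chapter 9]{LPW}.

\paragraph{Construction of solutions.}
The next lemma is deterministic. The number $J_k$ is the current through $R_k$. We
write $q(U)=\sum_{v\in U}q(v)$.

\begin{lemma}\label{lem:poisson}
Let $q:\Cl\to[0,\infty)$, and let $(J_k)_{k\in\Z}$ be real numbers with
$J_k-J_{k-1}=q(V_k)$. There is a function $u:\Cl\to\R$ with $\Delta u=q$ such
that, for every $k$,
\begin{equation}\label{eq:increment}
u(R_k)-u(R_{k-1})=r_kJ_{k-1}+\sum_{v\in V_k}q(v)\phi_k(v)
\ \in\ [\,r_kJ_{k-1},\ r_kJ_k\,]
\end{equation}
and, for every edge $\langle v,w\rangle$ of $G_k$,
\begin{equation}\label{eq:gradient}
c(v,w)\,|u(w)-u(v)|\le|J_{k-1}|+|J_k| .
\end{equation}
Consequently,
\begin{equation}\label{eq:osc}
\max_{G_k}u-\min_{G_k}u\le N_k\,e^{-2\lambda\x(R_{k-1})}\big(|J_{k-1}|+|J_k|\big).
\end{equation}
\end{lemma}

\begin{proof}
The function
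$f_k=J_{k-1}\delta_{R_{k-1}}+q\mathbf 1_{V_k}-J_k\delta_{R_k}$ on $G_k$ sums to
zero. Solve $\Delta_ku=f_k$ on each cycle, and choose the additive constants so
that the solutions agree at the points $R_k$. We have
$\Delta u(R_k)=f_k(R_k)+f_{k+1}(R_k)=q(R_k)$, and clearly $\Delta u=q$ at all other
vertices.

By symmetry, $\sum u\,\Delta_k\phi_k=\sum\phi_kf_k$, where both sums run over
$G_k$. This is the identity in \eqref{eq:increment}. The two bounds there follow
from $0\le\phi_k\le r_k$.

For \eqref{eq:gradient}, suppose $u(w)>u(v)$ and let $U=\{z\in G_k:u(z)>u(v)\}$.
When we sum $\Delta_ku=f_k$ over $U$, the edges inside $U$ cancel, and we get
\[
\sum_{z\in U,\ z'\notin U}c(z,z')\big(u(z)-u(z')\big)=-f_k(U)\le|J_{k-1}|+|J_k| ,
\]
where the sum is over edges $\langle z,z'\rangle$ of $G_k$. All its terms are
positive, and one of them is $c(v,w)(u(w)-u(v))$. Finally, \eqref{eq:osc} follows
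by adding \eqref{eq:gradient} along a path, because $c\ge e^{2\lambda\x(R_{k-1})}$
on $G_k$.
\end{proof}

\paragraph{Growth of the solutions.}
The next two propositions assert shift-invariant properties of $\omega$. By Lemma
\ref{lem:iid}(b), it is enough to prove them for $\Pc$-almost all $\omega$.

\begin{proposition}\label{prop:zero}
For $\Prm_p$-almost all $\omega$, there are functions $\psi,h:\Cl\to\R$ with
$\A_0\psi=0$ and $\A_0h=1$ such that $\psi$ has bounded increments along open
edges and
\[
\frac{\psi(v)}{\x(v)}\to1,\qquad\frac{h(v)}{\x(v)^2}\to\frac1{\sigma^2}
\qquad\text{as }|\x(v)|\to\infty .
\]
\end{proposition}

\begin{proof}
Here $c=1$ and $\pi=3$. Let $\psi$ be given by Lemma \ref{lem:poisson} with $q=0$
and $J_k=\bar L/\bar r$ for all $k$. Its increments are bounded by
\eqref{eq:gradient}. By \eqref{eq:increment} and the strong law,
$\psi(R_k)/k\to\bar L$ as $|k|\to\infty$. Now \eqref{eq:osc} and \eqref{eq:slln}
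give $\psi(v)/\x(v)\to1$.

Let $h$ be given by Lemma \ref{lem:poisson} with $q=3$, $J_0=0$ and
$J_k-J_{k-1}=3N_k$. Then $J_k/k\to3\bar N$ as $|k|\to\infty$, so by
\eqref{eq:increment},
\[
h(R_k)-h(R_{k-1})=\big(3\bar N+o(1)\big)\,k\,r_k .
\]
The strong law and summation by parts show that $\sum_{j=1}^kjr_j$ and
$\sum_{j=1}^kjr_{-j}$ are both asymptotic to $\bar rk^2/2$ as $k\to\infty$. Hence
$h(R_k)/k^2\to3\bar N\bar r/2$ as $|k|\to\infty$. By \eqref{eq:osc}, $h$ varies by
$o(k^2)$ on $G_k$. With \eqref{eq:slln}, we obtain
$h(v)/\x(v)^2\to3\bar N\bar r/(2\bar L^2)=\sigma^{-2}$.
\end{proof}

\begin{proposition}\label{prop:positive}
For each $\lambda\in(0,\vartheta/3]$ there is a constant $a(\lambda)$ such that,
for $\Prm_p$-almost all $\omega$, some function $h:\Cl\to\R$ satisfies
$\A_\lambda h=1$ and $h(v)/\x(v)\to a(\lambda)$ as $|\x(v)|\to\infty$. Moreover,
\begin{equation}\label{eq:a}
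a(\lambda)=\frac1{\sigma^2\lambda}+O(1)\qquad\text{as }\lambda\downarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be given by Lemma \ref{lem:poisson} with $q=\pi$ and
$J_k=\sum_{j\le k}\pi(V_j)$. Each column has two vertices, so
$J_k\le C_\lambda e^{2\lambda\x(R_k)}$ with $C_\lambda=2Z_\lambda/(e^{2\lambda}-1)$.
By \eqref{eq:osc}, $h$ varies by at most $4C_\lambda L_ke^{2\lambda L_k}$ on $G_k$.
These bounds are i.i.d.\ and integrable, and hence almost surely $o(|k|)$.

Put $D_k=h(R_k)-h(R_{k-1})$. A translation by $t$ columns multiplies $\pi$ and $J$
by $e^{2\lambda t}$, and $r_k$ and $\phi_k$ by $e^{-2\lambda t}$. So
\eqref{eq:increment} expresses $D_k$ as one fixed function of the translated
cycles with indices $k,k-1,k-2,\dots$ The sequence $(D_k)_{k\in\Z}$ is therefore
stationary and ergodic, and we have just seen that it is integrable. By Birkhoff's
theorem, $h(R_k)/k\to\Ec[D_1]$ as $|k|\to\infty$. Together with \eqref{eq:slln},
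this proves the first assertion with $a(\lambda)=\Ec[D_1]/\bar L$.

It remains to estimate $\Ec[D_1]$. Since $R_0=\nul$, we have
$1\le c\le e^{2\lambda L_1}$ on $G_1$. Rayleigh's monotonicity law
\cite[Theorem 9.12]{LPW} and the definition of $\pi$ give
\begin{equation}\label{eq:compare}
e^{-2\lambda L_1}r_1(0)\le r_1(\lambda)\le r_1(0),\qquad
e^{-2\lambda L_0}Z_\lambda N_0\le\pi(V_0)\le Z_\lambda N_0 .
\end{equation}
By \eqref{eq:increment},
\[
0\le D_1-r_1J_0\le r_1\pi(V_1)\le Z_\lambda N_1^2e^{2\lambda L_1},
\]
and the mean of the right-hand side is bounded for $\lambda\le\vartheta/3$. Next,
$r_1$ is independent of $J_0$. Also $J_0=\pi(V_0)+e^{-2\lambda L_0}J'$, where
$J'=e^{-2\lambda\x(R_{-1})}J_{-1}$ is independent of $L_0$ and has the same law as
the bounded variable $J_0$. Therefore
\[
\Ec[D_1]=\frac{\Ec[r_1(\lambda)]\ \Ec[\pi(V_0)]}{1-\Ec[e^{-2\lambda L_0}]}+O(1)
=\frac{(\bar r+O(\lambda))\,(3\bar N+O(\lambda))}{2\lambda\bar L+O(\lambda^2)}+O(1),
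\]
where the second equality uses \eqref{eq:compare} and $\Ec[L_1^2]<\infty$.
Dividing by $\bar L$ and recalling \eqref{eq:sigma}, we get \eqref{eq:a}.
\end{proof}

\section{The quenched functional limit theorem}\label{sec:fclt}

We use the martingale functional central limit theorem
\cite[Theorem 3.2]{Helland} in the following special case. Let $(M_n)_{n\ge0}$ be
a martingale with $M_0=0$ whose increments are bounded by a constant, and let
$\langle M\rangle_n=\sum_{k<n}E[(M_{k+1}-M_k)^2\mid\F_k]$. If
$\langle M\rangle_n/n\to\sigma^2$ in probability, then
$(n^{-1/2}M_{\lfloor nt\rfloor})_{0\le t\le1}\Rightarrow\sigma B$.

Replacing $X_n$ by a harmonic function of $Y_n$ is the classical method of Kozlov
\cite{Kozlov}, also used in \cite{GMM19}. The convergence of
$\langle M\rangle_n/n$ is usually deduced from the ergodicity of the environment
seen from the walker. Here it follows from the growth of $h$ by a second moment
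estimate.

\begin{proof}[Proof of Theorem \ref{thm:fclt}]
Fix $\omega$ as in Proposition \ref{prop:zero}, with $\nul\in\Cl$, and write
$E=E_{\omega,0}$. Subtracting a constant, we may assume $\psi(\nul)=0$. Then
$M_n=\psi(Y_n)$ is a martingale whose increments are bounded by some constant $b$.
In particular, $E[M_n^2]\le b^2n$.

Put $u=\psi^2-\sigma^2h$. By Proposition \ref{prop:zero}, for each $\varepsilon>0$
there is $K<\infty$ with
\begin{equation}\label{eq:small}
|u|\le\varepsilon\psi^2+K\qquad\text{and}\qquad
|\x-\psi|\le\varepsilon|\psi|+K\qquad\text{on }\Cl .
\end{equation}
The first bound gives $\max_{k\le n}E|u(Y_k)|=o(n)$. Since $\A_0\psi=0$ and
$\A_0h=1$, the function $g=\A_0u$ equals
\[
g(v)=E^v_{\omega,0}\big[(\psi(Y_1)-\psi(v))^2\big]-\sigma^2 .
\]
Thus $g$ is bounded, $S_n:=\sum_{k<n}g(Y_k)=\langle M\rangle_n-\sigma^2n$, and
$u(Y_n)-S_n$ is a martingale. Expanding the square gives
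$S_n^2\le2\sum_{k<n}g(Y_k)(S_n-S_k)$. We condition the $k$th term on $\F_k$ and
obtain
\[
E[S_n^2]\le2\sum_{k<n}E\big[g(Y_k)\big(u(Y_n)-u(Y_k)\big)\big]
\le4n\,\|g\|_\infty\max_{k\le n}E|u(Y_k)|=o(n^2).
\]
Hence $\langle M\rangle_n/n\to\sigma^2$ in probability, and
$(n^{-1/2}M_{\lfloor nt\rfloor})_{0\le t\le1}\Rightarrow\sigma B$.

In particular, the variables $n^{-1/2}\max_{k\le n}|M_k|$ are tight. The second
bound in \eqref{eq:small} then shows that $n^{-1/2}\max_{k\le n}|X_k-M_k|\to0$ in
probability, which proves the invariance principle. Finally, $M_n/n\to0$ almost
surely by the strong law for martingales with bounded increments, and so
$X_n/n\to0$ by \eqref{eq:small}.
\end{proof}

\section{The proof of the Einstein relation}\label{sec:einstein}

\begin{proof}[Proof of Theorem \ref{thm:einstein}]
Let $0<\lambda\le\vartheta/3$. Fix $\omega$ with $\nul\in\Cl$ for which the
conclusions of Propositions \ref{prop:lln} and \ref{prop:positive} hold. Since
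$\A_\lambda h=1$, we have $E_{\omega,\lambda}[h(Y_n)]=h(\nul)+n$. For each
$\varepsilon>0$ there is $K<\infty$ with
$|h-a(\lambda)\x|\le\varepsilon|\x|+K$ on $\Cl$. As $|X_n|\le n$, it follows that
\[
\big|\,h(\nul)+n-a(\lambda)E_{\omega,\lambda}[X_n]\,\big|\le\varepsilon n+K .
\]
By bounded convergence, $E_{\omega,\lambda}[X_n]/n\to\vel(\lambda)$. Dividing by
$n$, and letting first $n\to\infty$ and then $\varepsilon\downarrow0$, we find
$a(\lambda)\vel(\lambda)=1$. By \eqref{eq:a},
\[
\vel(\lambda)=\frac1{a(\lambda)}=\sigma^2\lambda+O(\lambda^2).
\]
Since $\vel(0)=0$ by Theorem \ref{thm:fclt}, this gives $\vel'(0)=\sigma^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHa}
Axelson-Fisk, M., H\"aggstr\"om, O.: Conditional percolation on one-dimensional
lattices. Adv. in Appl. Probab. \textbf{41}(4), 1102--1122 (2009)

\bibitem{AHb}
Axelson-Fisk, M., H\"aggstr\"om, O.: Biased random walk in a one-dimensional
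percolation model. Stochastic Process. Appl. \textbf{119}(10), 3395--3415 (2009)

\bibitem{DD}
Depauw, J., Derrien, J.-M.: Variance limite d'une marche al\'eatoire r\'eversible
en milieu al\'eatoire sur $\Z$. C. R. Math. Acad. Sci. Paris \textbf{347},
401--406 (2009). arXiv:0902.0584

\bibitem{FS}
Faggionato, A., Salvi, M.: Regularity of biased 1D random walks in random
environment. arXiv:1802.07874 (2018)

\bibitem{GK}
Gantert, N., Klenke, A.: Biased random walk on spanning trees of the ladder graph.
arXiv:2210.07859 (2022)

\bibitem{GMP}
Gantert, N., Mathieu, P., Piatnitski, A.: Einstein relation for reversible
diffusions in a random environment. Comm. Pure Appl. Math. \textbf{65}(2),
187--228 (2012)

\bibitem{GMM18}
Gantert, N., Meiners, M., M\"uller, S.: Regularity of the speed of biased random
walk in a one-dimensional percolation model. J. Stat. Phys. \textbf{170}(6),
1123--1160 (2018)

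\bibitem{GMM19}
Gantert, N., Meiners, M., M\"uller, S.: Einstein relation for random walk in a
one-dimensional percolation model. J. Stat. Phys. \textbf{176}, 737--772 (2019).
arXiv:1812.10776

\bibitem{Helland}
Helland, I.S.: Central limit theorems for martingales with discrete or continuous
time. Scand. J. Statist. \textbf{9}(2), 79--94 (1982)

\bibitem{Kozlov}
Kozlov, S.M.: The method of averaging and walks in inhomogeneous environments.
Russian Math. Surveys \textbf{40}(2), 73--145 (1985)

\bibitem{Lam}
Lam, H.-C.: A quenched central limit theorem for reversible random walks in a
random environment on $\Z$. J. Appl. Probab. \textbf{51}(4), 1051--1064 (2014)

\bibitem{LD}
Lam, H.-C., Depauw, J.: Einstein relation for reversible random walks in random
environment on $\Z$. Stochastic Process. Appl. \textbf{126}, 983--996 (2016)

\bibitem{LR}
Lebowitz, J.L., Rost, H.: The Einstein relation for the displacement of a test
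particle in a random environment. Stochastic Process. Appl. \textbf{54}(2),
183--196 (1994)

\bibitem{LPW}
Levin, D.A., Peres, Y., Wilmer, E.L.: Markov Chains and Mixing Times. American
Mathematical Society, Providence, RI (2009)

\end{thebibliography}

\end{document}
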